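# Degrees of Freedom of the Rank-deficient Interference Channel with Feedback: A Threshold in the Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total degrees of freedom (DoF) of the symmetric $K$-user interference channel with feedback, in which every node has $M$ antennas, direct links have rank $D_d$, and cross links have rank $D_c$. We derive the upper bound
$$K\Big[\min\{M,D_d+(K-1)D_c\}-\tfrac12\min\{M,(K-1)D_c\}\Big].$$
We show that it is achievable when $M\ge (K-1)D_c$, when $2D_d\ge M$, or when $\lceil\sqrt K\,\rceil(M-D_c)\le M$. In particular, it is always achievable for three users. In the main scheme, the nodes differentiate their signals with respect to the channel parameters. We then show that the bound is not tight in general. Let $2D_d<M$ and $s=M/(M-D_c)$. Under an explicit lower bound on $K$, the upper bound is attained if $K<s^2+1$, and no coding scheme attains it if $K\ge s^2+6$.

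## I. Introduction

Feedback can give an unbounded capacity gain in the two-user Gaussian interference channel [1], but it adds no degrees of freedom (DoF) to generic full-rank networks [2]. Chae, Suh and Chung [3] showed that rank deficiency changes this picture, because feedback can route symbols around a weak direct link. They determined the total DoF for two users. For the symmetric $K$-user channel they proved the upper bound $KD_d+K(K-1)D_c/2$ and showed that it is tight when $M\ge D_d+(K-1)D_c$. With fewer antennas they gave a lower bound for $K=3$, without a matching converse.

Several related cases are understood. Without feedback, the symmetric DoF was found in [4]. It was shown in [5] that half of the antennas is an upper bound whenever the matrix of cross links is invertible. The replication argument used there does not apply to feedback codes, whose inputs are correlated. With feedback, results are known for two MIMO users [6] and for $K$ single-antenna users with equal cross gains [7]. Short linear schemes that use feedback or interaction have been given for three and four users [8], [9].

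In this work, we treat any number of users and antennas. We first derive an upper bound for arbitrary channel matrices. We then develop a scheme that meets it over a large range of parameters. It is natural to conjecture that the bound is always tight, as its counterpart without feedback is. We disprove this, and we locate the number of users at which tightness is lost.

Our arguments build on several earlier ideas. The upper bound is in the spirit of dependence balance [10]. The scheme uses real interference alignment [11], with relays that decode and re-modulate polynomial coefficients as in [12]. Its differentiation step is an infinitesimal analogue of the channel pairing in [13]. Dimension counts for alignment appear in [14]. The strict converse combines the coordinatization of modular lattices [15] with a tangent-space argument modeled on generic global rigidity [16]. The arithmetic of subspace configurations also plays a role in distributed computation [17].

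Section II gives the model and Section III states the results. Sections IV, V and VI contain the proofs, and Section VII concludes.

**Notations:** We write $h$ for differential entropy and $\mathsf H$ for discrete entropy. The matrix $H=(H_{ji})$ collects all links, and $\bar H$ is $H$ with its diagonal blocks set to zero. A property is *generic* if it holds on a nonempty Zariski-open set. Constants in $O(\cdot)$ do not depend on the power or the block length.

## II. System Model

We use the model of [3]. Receiver $j$ observes
$$y_j(t)=\sum_{i=1}^K H_{ji}x_i(t)+z_j(t),$$
where the noise is i.i.d. $\mathcal{CN}(0,I)$. The channel is constant and known to all nodes. The messages $W_1,\dots,W_K$ are independent and uniform. The input $x_i(t)$ is a function of $(W_i,y_i^{t-1})$ and satisfies $E\|x_i(t)\|^2\le P$. If $C_\Sigma(P)$ is the sum capacity, the total DoF is $\Gamma_{fb}=\limsup_{P\to\infty}C_\Sigma(P)/\log P$. Our lower bounds also hold for the lower limit.

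In the *symmetric channel*, each node has $M$ antennas and $H_{ji}=A_{ji}C_{ji}$. The number of columns of $A_{ji}$ and of rows of $C_{ji}$ is $D_d\in\{0,\dots,M\}$ for $j=i$, and $D_c\in\{1,\dots,M\}$ for $j\ne i$. Each column, with its corresponding row, describes one signal path. The vector $\theta$ of all entries of these factors is drawn from a density on its complex parameter space. All statements about this channel hold with probability one. We put
$$D=(K-1)D_c,\qquad m=M-D_c .$$

## III. Main Results

### A. Upper bound

**Theorem 1 (Upper bound).** *For arbitrary antenna numbers and channel matrices, let $\rho_j$ and $\tau_j$ be the ranks of the $j$th block row and block column of $H$. Then*
$$\Gamma_{fb}\le \tfrac12\Big(\sum_j\rho_j+\sum_j\tau_j-\operatorname{rank}\bar H\Big).$$
*For the symmetric channel, this gives*
$$\Gamma_{fb}\le\bar\Gamma:=\begin{cases}KM/2 & \text{if } M\le D,\\ K(M-D/2)&\text{if } D\le M\le D+D_d,\\ K(D_d+D/2)&\text{if } D+D_d\le M.\end{cases}$$

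*Proof:* See Section IV.

The last line is the bound of [3]. The first two are strictly smaller than that bound whenever $M<D+D_d$, except when $M=D$ and $D_d=0$.

### B. Achievability

Two of our statements use the following condition, which says that there are enough users:
$$m\ge1\quad\text{and}\quad K\ge 8\nu,\qquad\text{where } r=\min\{D_c,\lceil m/4\rceil\},\quad \nu=\lceil M/r\rceil. \tag{1}$$

**Theorem 2 (Achievability).** *For the symmetric channel, $\Gamma_{fb}=\bar\Gamma$ in each of the following cases:*

- *(a) $M\ge D$;*
- *(b) $2D_d\ge M$;*
- *(c) $\lceil\sqrt K\,\rceil\, m\le M$;*
- *(d) $(K-1)m^2<M^2$ and (1) holds.*

*Whenever $2D_d<M<D$, we also have $\Gamma_{fb}\ge K(M+2D_d)/4$.*

*Proof:* See Section V.

**Remark 1 (Three users).** For $K=3$, cases (a) and (c) cover all parameters. Thus the lower bound of [3, Theorem 2] is optimal for $M\ge2D_c$, and the exact value for $M\le 2D_c$ is $3M/2$. For $M=D_c=5$ and $D_d=1$, the value $6$ of [3, Example 2] improves to $7.5$.

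**DoF gain due to feedback:** The non-feedback DoF of [4] is $K\min\{D_d,\,M-\frac12\min(M,D)\}$, where achievability for $K>3$ was shown for time-varying channels. By Theorems 1 and 2, for every $K$, feedback exceeds this value if and only if $D_d<M-\frac12\min(M,D)$. The next example shows the mechanism.

**Example 1.** Let $M=D_c=1$ and $D_d=0$, so that there are no direct links. The symbol of user $i$ is an integer polynomial $u_i$ in the gains $H_{ki}$. After one slot, both nodes of user $j$ know the polynomial $v_j=(Hu)_j$. Let $\partial$ be the derivation defined by $\partial H_{ki}=-(H^2)_{ki}$ for $k\ne i$. In the second slot, transmitter $j$ sends $\partial u_j-v_j$. If receiver $j$ then obtains $v_j'$, the product rule gives
$$\partial v_j-v_j'=(H^2)_{jj}\,u_j .$$
Hence $K/2$ DoF are achievable for every $K$.

When $m>0$, the derivation must preserve the ranks of the cross links. This imposes $K(K-1)m^2$ linear conditions on $KM^2$ relay coefficients, which explains case (d).

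### C. A threshold in the number of users

The next theorem shows that this count is an obstacle for all codes, and not only for our scheme.

**Theorem 3 (Strict converse).** *For the symmetric channel, suppose that $2D_d<M$, that (1) holds, and that $(K-6)m^2\ge M^2$. Then $\Gamma_{fb}<\bar\Gamma=KM/2$.*

*Proof:* See Section VI.

**Corollary 1.** *Let $2D_d<M$, $D_c<M$ and $s=M/(M-D_c)\ge33$. Then $\Gamma_{fb}=KM/2$ for $3\le K<s^2+1$, and $\Gamma_{fb}<KM/2$ for $K\ge s^2+6$.*

*Proof:* Case (c) covers $K\le\lfloor s\rfloor^2$. For larger $K$, condition (1) holds because $8\nu\le32(\lfloor s\rfloor+1)\le\lfloor s\rfloor^2$. Now apply case (d) and Theorem 3. ∎

**Remark 2.** For fixed $M$ and $D_c$ and all sufficiently large $K$, it follows that $\Gamma_{fb}=KM/2$ if and only if $2D_d\ge M$ or $D_c=M$. For instance, let $M=2$, $D_c=1$ and $D_d=0$. Then $\Gamma_{fb}=K$ for $K=3,4$, while $K/2\le\Gamma_{fb}<K$ for $K\ge16$.

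## IV. Proof of Theorem 1

Projecting $x_j$ onto the orthogonal complement of the kernel of the $j$th block column changes no output. So we may assume that transmitter $j$ has $\tau_j$ antennas. Let $W=(W_1,\dots,W_K)$, and let $R_\Sigma$ be the sum rate.

Choose $\epsilon>0$ with $\epsilon HH^\dagger\prec I$. Write $z(t)=Hu(t)+w(t)$, where $u(t)\sim\mathcal{CN}(0,\epsilon I)$ and $w(t)$ are independent Gaussian vectors. Define
$$s(t)=x(t)+u(t),\qquad G_t=(s^t,w^t),\qquad v(t)=\bar Hx(t)+z(t).$$
Since $y(t)=Hs(t)+w(t)$, the genie signal $G_t$ determines $y^t$. The joint density of $(W,G_t)$ is
$$p(w^t)\prod_{i=1}^K\Big[p(W_i)\prod_{t'\le t}p_{u_i}\big(s_i(t')-x_i(W_i,y_i^{t'-1})\big)\Big].$$
For fixed $G_t$ this is a product over $i$. Hence the messages are conditionally independent given $G_t$.

Given $G_{t-1}$, the input $x_j(t)$ is a function of $W_j$, whereas $v_j(t)$ is independent of $W_j$. Therefore
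$$h(y_j(t)\mid W_j,y_j^{t-1})\ge h(y_j(t)\mid W_j,G_{t-1})=h(v_j(t)\mid G_{t-1}).$$
Also $h(y_j(t))\le\rho_j\log P+O(1)$. Fano's inequality and subadditivity of entropy give
$$n(R_\Sigma-\epsilon_n)\le n\sum_j\rho_j\log P-\sum_t h(v(t)\mid G_{t-1})+O(n). \tag{2}$$

On the other hand,
$$n(R_\Sigma-\epsilon_n)\le I(W;G_n)=\sum_t\big[h(s(t)\mid G_{t-1})-h(u(t))\big].$$
Let $v'(t)=\bar Hx(t)+z'(t)$, where $z'$ is an independent copy of the noise. Dropping time indices,
$$h(s\mid G)=h(v'\mid G)+h(s\mid v',G)-h(v'\mid s,G)\le h(v\mid G)+h(s-\bar H^{+}v')-h(z'),$$
where $\bar H^+$ is the pseudoinverse. The vector $s-\bar H^+v'$ is the projection of $x$ onto $\ker\bar H$, plus noise of bounded variance. Thus
$$n(R_\Sigma-\epsilon_n)\le\sum_t h(v(t)\mid G_{t-1})+n\Big(\sum_j\tau_j-\operatorname{rank}\bar H\Big)\log P+O(n). \tag{3}$$
Adding (2) and (3) proves the general bound.

For the symmetric channel, $\rho_j,\tau_j\le\min\{M,D_d+D\}$. Choose integers $0\le r_l\le D_c$, for $1\le l<K$, with sum $\min\{M,D\}$. Connect each transmitter $i$ to receiver $i+l \pmod K$ by $r_l$ paths, and give every path its own transmit and receive antenna. This $\bar H$ has rank $K\min\{M,D\}$, so a generic one has at least this rank. The bound $\bar\Gamma$ follows. ∎

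## V. Proof of Theorem 2

### A. Case (a)

We refine the forwarding scheme of [3]. By switching off antennas, we may assume $D\le M\le D+D_d$. Change bases at each node, using only the cross links, so that its first $D$ coordinates form $K-1$ groups of size $D_c$. Group $k$ of transmitter $i$ then reaches group $i$ of receiver $k$, and there is no other interference.

In slot 1, transmitter $j$ sends $(s_j,p_j)\in\mathbb C^D\times\mathbb C^{M-D}$, and receiver $j$ sees interference $(w_j,0)$. Through feedback, transmitter $j$ learns $w_j$ up to noise. In slot 2 it sends $(w_j,p_j')$, where $p'_j$ is new. The interference at receiver $j$ is now $(s_j,0)$. With $J=\operatorname{diag}(I_D,0)$, up to noise of bounded variance,
$$y_j(1)\pm y_j(2)=(H_{jj}\pm J)\begin{pmatrix}s_j\pm w_j\\ p_j\pm p_j'\end{pmatrix}.$$
Both matrices are invertible for $H_{jj}=\operatorname{diag}(0,2I_{D_d})$, and hence generically. Each receiver recovers $D+2(M-D)$ desired symbols in two slots, which achieves $\bar\Gamma$.

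From now on we assume $M<D$, so that $K\ge3$ and $\bar\Gamma=KM/2$.

### B. Differentiating the signals

Let the rows of $L_{ki}$ be a basis of the left kernel of $H_{ki}$, and let the columns of $N_{ki}$ be a basis of its right kernel. Call a matrix $T$ *tangent at $H_{ki}$* if $L_{ki}TN_{ki}=0$. Equivalently, $T=\dot AC_{ki}+A_{ki}\dot C$ for some $\dot A$ and $\dot C$. The entries of $\theta$ are almost surely algebraically independent, so we may treat them as indeterminates.

**Lemma 1.** *Let $B$ and $T$ be matrices over $\mathbb Q(\theta)$, with $B$ block diagonal. Suppose that every block of $T-\bar HB\bar H$ is tangent at the corresponding block of $H$. Then each transmitter $i$ can send a vector $u_i$ of $M$ symbols in two slots, so that both nodes of user $j$ learn $(Tu)_j$. Each symbol carries arbitrarily close to one DoF.*

*Proof:* Every block of $HBH-\bar HB\bar H$ has the form $XH_{ki}+H_{ki}Y$, and so is tangent. Different links have disjoint parameters. Hence $T-HBH=\partial H$ for some derivation $\partial=\sum_l c_l\,\partial/\partial\theta_l$ with $c_l\in\mathbb Q(\theta)$. After multiplying $T$, $B$ and $\partial$ by a common denominator, all their coefficients lie in $\mathbb Z[\theta]$.

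A *symbol* is a polynomial in $\mathbb Z[\theta]$ of degree at most $d$, with coefficients in $[-Q,Q]$. In slot 1 the transmitters send $u$, and both nodes of user $j$ decode the polynomial vector $v_j=(Hu)_j$. In slot 2, transmitter $j$ sends $u_j'=\partial u_j-B_jv_j$, and both nodes decode $v_j'=(Hu')_j$. By the product rule,
$$\partial v-v'=(\partial H+HBH)u=Tu .$$

It remains to justify the decoding. For fixed $d$, all polynomials involved have coefficients $O(Q)$. Their degree is at most $d+c$, where $c$ does not depend on $d$. Let $n_d$ be the number of monomials of degree at most $d$.

We use Kleinbock's theorem [18, Theorem 1.1]. Suppose that $f_1,\dots,f_n$ are complex analytic and that $1,f_1,\dots,f_n$ are linearly independent over $\mathbb R$. Then for almost every $\theta$ and every $w>(n-1)/2$, the inequality $|p+q\cdot f(\theta)|\le\|q\|^{-w}$ has only finitely many integer solutions $(p,q)$.

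Apply this to the nonconstant monomials. Every nonzero integer polynomial $g$ of degree at most $d+c$ and with coefficients $O(Q)$ then satisfies $|g(\theta)|=\Omega(Q^{-n_{d+c}/2})$.

To send a polynomial, a transmitter sends its value at $\theta$ multiplied by $Q^{n_{d+c}/2+1}$. Distinct received polynomials are at distance $\Omega(Q)$, so nearest-point decoding has vanishing error probability as $Q\to\infty$. Decisions are restricted to the polynomials that can occur. Thus the power is $O(Q^{n_{d+c}+4})$, even after an error. With an outer code over independent repetitions, each symbol carries $n_d/(n_{d+c}+4)$ DoF. This tends to one as $d\to\infty$. ∎

The same decoding argument covers any fixed number of rounds, and precoding by fixed polynomial matrices. If $T$ is block diagonal and invertible, Lemma 1 achieves $KM/2$.

### C. Case (b) and the general lower bound

Take $B=0$. The tangent matrix $T_{jj}=\dot A_{jj}C_{jj}+A_{jj}\dot C_{jj}$ has rank $\min\{M,2D_d\}$ for suitable rational $\dot A_{jj}$ and $\dot C_{jj}$. Taking $T$ block diagonal proves (b).

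Now let $2D_d<M$, and choose $0\le r_l\le D_c$ with $\sum_{l=1}^{K-1}r_l=M-2D_d$. Let $T_{i+l,i}$ be the sum of the first $r_l$ paths of that link, which is tangent. Together with the $T_{jj}$, this gives $M$ rank-one terms at every node. For suitable $\dot A_{jj}$ and $\dot C_{jj}$, their vectors are linearly independent at each node.

Hence $T$ is a permutation matrix, up to invertible block diagonal factors. After precoding by adjugate matrices, user $i$ delivers $2D_d$ symbols to its own receiver and $r_l$ symbols to user $i+l$. A second round, with $l$ replaced by $-l$, returns the latter symbols and delivers $2D_d$ new ones. Each user receives $M+2D_d$ desired symbols in four slots.

### D. Two linear systems

For $1\le r\le M$, let $\mathcal X_r$ be the set of tuples $(H_{ki},L_{ki},N_{ki})_{k\ne i}$ such that:

- $L_{ki}$ is $(M-r)\times M$ and $N_{ki}$ is $M\times(M-r)$, both of full rank;
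- $L_{ki}H_{ki}=0$ and $H_{ki}N_{ki}=0$.

This is a vector bundle over an irreducible base, so it is irreducible. Its generic point is a generic channel of cross rank $r$, but it also contains channels of smaller rank. To prove that an open property is generic, one point of $\mathcal X_r$ is enough.

For a block diagonal matrix $B$ and an $M\times M$ matrix $B_0$, define
$$\Phi(B)=\big(L_{ki}(\bar HB\bar H)_{ki}N_{ki}\big)_{k\ne i},$$
$$\Psi(B,B_0)=\big(L_{ki}[(\bar HB\bar H)_{ki}+H_{k1}B_0H_{2i}]N_{ki}\big)_{k\ne i,\ k,i\ge3}.$$
The map $\Psi$ is needed in Section VI.

Call a point of $\mathcal X_{D_c}$ *good* if $\Phi$ is onto and some $B\in\ker\Phi$ makes $(\bar HB\bar H)_{11}$ invertible. This is an open property. If it holds generically, then by symmetry a generic $B\in\ker\Phi$ makes every diagonal block invertible. Such a $B$ can be chosen over $\mathbb Q(\theta)$, since the kernel is defined over that field. Lemma 1, with $T$ equal to the block diagonal part of $\bar HB\bar H$, then achieves $KM/2$. So it suffices to find one good point.

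**Lemma 2.** *Let $m\ge1$, $1\le r\le D_c$ and $(K-1)r\ge M$. Let $(\phi_e)_{e\in\mathcal E}$ be the blocks of $\Phi$, or those of $\Psi$. Suppose that at some point of $\mathcal X_r$,*
$$\dim\{b:\operatorname{rank}\phi_e(b)\le\ell\ \text{ for all } e\}\le|\mathcal E|\,\ell(m+1)/2,\qquad 0\le\ell\le2m-2. \tag{4}$$
*Then the corresponding map is injective or onto at a generic point of $\mathcal X_{D_c}$. If the map is $\Phi$ and $(K-1)m^2<M^2$, that point is good.*

*Proof:* The sets in (4) are closed cones, so their dimension is upper semicontinuous. Hence (4) holds generically on $\mathcal X_r$.

For each link $e$, choose generic matrices $p_e$ and $q_e$, of sizes $m\times(M-r)$ and $(M-r)\times m$. Replacing $(L_e,N_e)$ by $(p_eL_e,N_eq_e)$ gives a point of $\mathcal X_{D_c}$, whose equations are $p_e\phi_e(b)q_e=0$. Let $\kappa$ be the generic dimension of their solution space.

Over the open set where the dimension is $\kappa$, the solutions form a vector bundle, which is irreducible. Permutations of the users act on this bundle and are transitive on $\mathcal E$. (For $\Psi$, we permute users $3,\dots,K$.) Therefore, on a dense open subset of the bundle, all the matrices $\phi_e(b)$ have one and the same rank $\ell$.

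For a fixed matrix $\phi$ of rank $\ell$, the pairs $(p,q)$ with $p\phi q=0$ and $\operatorname{rank}\phi q=t$ have codimension $(\ell-t)(m-t)+tm$. Minimizing over $t$ shows that the condition $p\phi q=0$ has codimension at least
$$c(\ell)=\begin{cases}\ell(m+1)/2&\text{if }\ell\le2m-2,\\ m^2&\text{if }\ell\ge2m-1.\end{cases} \tag{5}$$

Fix a generic point of $\mathcal X_r$. Let $\mathcal S$ be the set of solutions $b$ that occur in the open subset above as $(p,q)$ varies. Counting the triples $(p,q,b)$ in two ways gives
$$\kappa\le\dim\mathcal S-|\mathcal E|\,c(\ell).$$
If $\ell\le2m-2$, then $\kappa=0$ by (4). Otherwise, note that $\kappa$ is at least the number of unknowns minus $|\mathcal E|m^2$. So equality holds throughout, the system is onto, and $\mathcal S$ is dense in the space of unknowns.

For $\Phi$ with $(K-1)m^2<M^2$, we have $\kappa>0$, so $\mathcal S$ is dense. In the sum
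$$(\bar HB\bar H)_{11}=\sum_{j\ne1}A_{1j}(C_{1j}B_jA_{j1})C_{j1},$$
the $r\times r$ middle factors can be chosen freely. Since $(K-1)r\ge M$, the sum is invertible for generic $B$, and hence for some $B\in\mathcal S$. ∎

**Lemma 3.** *Under (1), condition (4) holds for both $\Phi$ and $\Psi$.*

*Proof:* First, $\lceil\nu/2\rceil r\le M-r$. This is clear for $r=1$. For $r\ge2$, it follows from $M=m+D_c\ge5r-3\ge3r$.

Put $k_0=\lfloor K/2\rfloor-1\ge3\nu$. Label $2k_0$ *core* users $u_a,w_a$, with $a\in\mathbb Z_{k_0}$. The remaining *extra* users are $1$, $2$ and possibly $3$. Draw the arcs
$$u_a\to w_{a+l}\quad(1\le l\le\nu),\qquad w_a\to u_{a+2l}\quad(0\le l<\nu).$$
Give each extra user $j$ arcs from a set $\mathcal I_j$ of $\nu$ users $u_a$, and arcs to a set $\mathcal O_j$ of $\nu$ users $w_a$. Choose all these sets disjoint. Take a generic point of $\mathcal X_r$, and set every link that is not an arc to zero.

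Consider two-step paths between core users. Those inside the core shift the index by a number in $[1,3\nu-2]$. So none is closed, and at most $\lceil\nu/2\rceil$ share their endpoints. Those through an extra user $j$ join $\mathcal I_j$ to $\mathcal O_j$. We regard the term in $B_0$ as a further path from $\mathcal I_2$ to $\mathcal O_1$. Each pair $(u_a,w_b)$ has at most one path of these last two kinds, and no path inside the core.

For a core pair $e=(k,i)$, the matrix $\phi_e$ is a sum over these paths of the terms
$$L_{ki}A_{kj}\,(C_{kj}B_jA_{ji})\,C_{ji}N_{ki},$$
with the evident change for $B_0$. Since $\lceil\nu/2\rceil r\le M-r$, the left factors together have full column rank, and the right factors together have full row rank. Thus $\operatorname{rank}\phi_e$ is the sum of the ranks of the $r\times r$ middle factors.

Every unknown block has $\nu$ incoming and $\nu$ outgoing core neighbors, and $\nu r\ge M$. So the middle factors determine all the unknowns. Tuples of $r\times r$ matrices of total rank at most $\ell$ form a set of dimension at most $\ell(2r-1)$. As $2r-1\le(m+1)/2$, condition (4) follows. ∎

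Lemmas 2 and 3 prove case (d).

### E. Case (c)

If $m=0$, take $H_{ki}=I$ and $B=I$. Otherwise, we use two operations that preserve goodness:

- Tensoring all matrices with $I_m$ turns a good point with parameters $(M,1)$ into one with parameters $(Mm,m)$.
- Replacing $H_{ki}$ by $H_{ki}\oplus1$ and $B_j$ by $B_j\oplus1$, and padding $L_{ki}$ and $N_{ki}$ with zeros, increases $M$ by one and keeps $m$.

It is therefore enough to treat $m=1$ and $M=\lceil\sqrt K\,\rceil$. We use generic rank-one links $H_{ki}=a_{ki}c_{ki}$, some of which are set to zero.

*1) $K\ge5$.* Here $M\ge3$ and $M+2\le K\le M^2$. We apply Lemma 2 with $r=1$, for which (4) says that $\Phi$ is injective at some point of $\mathcal X_1$. Keep only the links $i\to i+l$ with $1\le l\le M+1$.

Each pair of users is joined by at most $M+1\le(M-1)^2$ two-step paths. The corresponding generic rank-one matrices $L_{ki}a_{kj}c_{ji}N_{ki}$ are linearly independent. Hence $\Phi(B)=0$ forces $c_{kj}B_ja_{ji}=0$ for every path $i\to j\to k$ with $k\ne i$. Each of the $M+1$ arcs $i\to j$ has at least $M$ such continuations. So $B_ja_{ji}=0$ for all these arcs, and $B_j=0$.

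*2) $K=3,4$.* Here $M=2$. Keep the links $1\leftrightarrow j$ and a directed cycle $j\to j^+$ on $\{2,\dots,K\}$. For $j\ge2$, the four numbers $c_{kj}B_ja_{ji}$, one for each two-step path through $j$, are coordinates on $B_j$.

The equations indexed by $(j^+,j)$ involve only $B_1$, through $K-1\le3$ independent functionals $c_{j^+1}B_1a_{1j}$. Every other equation contains a coordinate of some $B_j$, $j\ge2$, that appears in no other equation. So $\Phi$ is onto.

The coordinates $c_{1j}B_ja_{j1}$ appear in no equation. Set them to one for $j=2,3$, and set all other unknowns to zero. Then $(\bar HB\bar H)_{11}=a_{12}c_{21}+a_{13}c_{31}$, which is invertible. ∎

## VI. Proof of Theorem 3

Let $E$ be the $KM$-dimensional space of linear forms in the input $x$. Let $X_j$ be the span of the coordinates of $x_j$, and let $I_j$ be the span of the coordinates of $(\bar Hx)_j$. Put
$$V_j=X_j\oplus I_j .$$
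This $2M$-dimensional space describes what transmitter $j$ knows. Let $\mathcal Z$ be the lattice generated by the $V_j$ under sums and intersections.

We show that, at $KM/2$ DoF, every member of $\mathcal Z$ must carry exactly half a DoF per dimension. We also show that $I_j\in\mathcal Z$. These two facts leave too little room for the desired signal.

### A. An entropy function on subspaces

**Lemma 4.** *If $\Gamma_{fb}=KM/2$, there is a monotone function $\eta$ on the subspaces of $E$ such that*
$$0\le\eta(U)\le\dim U,\qquad \eta(U+U')+\eta(U\cap U')\le\eta(U)+\eta(U'),$$
$$\eta(E)\ge KM/2,\qquad \eta(V_j)\le\min\{M,\ \eta(I_j)+D_d\}.$$

*Proof:* Take a sequence of codes with $P\to\infty$, vanishing error probability, and $R_\Sigma/\log P\to KM/2$. Let $\lfloor\cdot\rfloor$ round real and imaginary parts down, and put $\omega=y^n-\lfloor y^n\rfloor$.

Given $W$ and the past outputs, the fractional part of $y(t)$ has a wrapped Gaussian density, which is bounded by a constant. Hence $h(\omega\mid W)\ge-O(n)$. Since $h(\omega)\le0$, we have $I(W;\omega)=O(n)$.

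For each subspace $U$, fix a basis, and let $U^n$ list the values of the basis forms on $x(1),\dots,x(n)$. Define
$$\eta(U)=\lim\frac{\mathsf H(\lfloor U^n\rfloor\mid\omega)}{n\log P},$$
where the limit is taken along a fixed free ultrafilter.

An integer random variable with second moment $\sigma^2$ has entropy at most $\frac12\log(1+\sigma^2)+O(1)$. This gives $\eta(U)\le\dim U$. It also shows that the entropy changes by only $O(n)$ if we change the basis, append forms in its span, or add the channel noise. Monotonicity and submodularity now follow from those of $\mathsf H$, by extending a basis of $U\cap U'$ to $U$ and to $U'$.

Next,
$$\mathsf H(W)\le I(W;\omega)+\mathsf H(\lfloor y^n\rfloor\mid\omega)+\mathsf H(W\mid y^n),$$
so Fano's inequality gives $\eta(E)\ge KM/2$.

Finally, $(W_j,y_j^n)$ determines $x_j^n$, and determines the interference at receiver $j$ up to noise. Thus
$$\mathsf H(\lfloor V_j^n\rfloor\mid\omega)\le\mathsf H(\lfloor y_j^n\rfloor\mid\omega)+\mathsf H(W_j\mid y_j^n)+O(n).$$
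So $\eta(V_j)\le\eta(Y_j)$, where $Y_j$ is spanned by the coordinates of $(Hx)_j$. The space $Y_j$ has dimension at most $M$, and lies in the sum of $I_j$ and a space of dimension $D_d$. ∎

### B. Irreducibility

A *split* is a choice of disjoint sets $S,T$ of $\lfloor K/2\rfloor$ users each. If $K$ is odd, let $o$ be the remaining user. If $K$ is even, put $V_o=0$. Write
$$V_S=\sum_{j\in S}V_j,\qquad V_T=\sum_{j\in T}V_j,\qquad U_S=V_o\cap V_T,\qquad U_T=V_o\cap V_S .$$
A subspace is *homogeneous* for a direct decomposition if it is the sum of its intersections with the summands.

**Lemma 5.** *Under (1), for a generic channel, every split satisfies $V_S+V_o=V_T+V_o=E$ and*
$$E=U_S\oplus\bigoplus_{j\in S}V_j=U_T\oplus\bigoplus_{j\in T}V_j,\qquad V_o=U_S\oplus U_T. \tag{6}$$
*The only subspaces that are homogeneous for both decompositions of $E$, for every split, are $0$ and $E$.*

*Proof:* Fix a split and a user $j\in S$. The conditions that all $V_i$ have dimension $2M$, that $V_S$ and $V_T$ are direct sums, and that $V_S+V_o=V_T+V_o=E$ are open. They fix the dimensions of $U_S$ and $U_T$, so (6) is then open as well.

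On this open set, consider the channels that have a subspace $Z$, homogeneous for both decompositions, with $0\ne Z\cap V_j\ne V_j$. They form a closed subset, because Grassmannians are projective. We construct a channel that satisfies (6) and lies outside this subset.

*The example.* Write $M=r_1+\dots+r_\nu$ with $r=r_1\ge\dots\ge r_\nu\ge1$. Divide $S\cup T$ into two components, with $j$ in the first. Each component has users $s_a\in S$ and $t_a\in T$, indexed by a cyclic group of order at least $2\nu$. In each component, draw the arcs
$$s_a\to t_{a+l},\qquad t_{a+\nu+l}\to s_a,\qquad 1\le l\le\nu,$$
of width $r_l$. If $K$ is odd, reroute the arcs $s_l\to t_{2l}$, $1\le l\le\nu$, of the second component through $o$. Every user now has total width $M$ in each direction, and no two arcs join the same pair of users.

Assign to each arc $e$ its own group $\xi_e$ of inputs at its tail, and its own group $\zeta_e$ of interference outputs at its head. The size of each group is the width of $e$. Fix an arc $f$ of width $r$ from $T$ to $S$ in the second component. Define the channel by
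$$\zeta=(I+t\Delta)\xi,$$
where the only nonzero blocks of $\Delta$ are $\Delta_{ef}$ and $\Delta_{fe}$, for the arcs $e$ incident to $j$. Choose these blocks of full rank. At least two such arcs have width $r$. For two of them, also require that the products $\Delta_{fe}\Delta_{ef}$ have no common nontrivial invariant subspace.

The new links run between the components, and each occupies only the $r$ rows or the $r$ columns of $f$. So all cross links have rank at most $D_c$. At $t=0$, the space $V_i$ is spanned by the $\xi_e$ with $e$ incident to $i$, and (6) is immediate. It persists for small $t$, with $U_S$ and $U_T$ unchanged.

*The example is outside the closed subset.* For each arc $e$, one of $\xi_e,\zeta_e$ belongs to a summand of the first decomposition, and the other belongs to a summand of the second. Call them $\alpha_e$ and $\beta_e$, respectively. These are bases adapted to the two decompositions, and
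$$\beta_e=\alpha_e\pm t(\Delta\alpha)_e+O(t^2). \tag{7}$$

Suppose that a subspace $Z$ as above exists for every small $t$. Let $t\to0$ along a sequence on which the dimensions of its homogeneous parts are constant and these parts converge. An arc is determined by its two summands, so the limit has the form $\bigoplus_eZ_e$.

If $e$ and $e'$ lie in different components, the block of (7) between the summands of $\beta_e$ and $\alpha_{e'}$ is $O(t)$. This block maps the one homogeneous part of $Z$ into the other. Dividing by $t$ and passing to the limit gives $Z_e\Delta_{ee'}\subseteq Z_{e'}$, where forms are written as row vectors.

By our choice of $\Delta$, the space $Z_f$ is zero or full. Accordingly, the $Z_e$ at user $j$ are all zero or all full. This contradicts $0<\dim(Z\cap V_j)<2M$.

*Conclusion.* For a generic channel, a subspace $Z$ that is homogeneous for all splits therefore has $Z\cap V_j\in\{0,V_j\}$ for every $j$. Let $J=\{j:V_j\subseteq Z\}$. By (6),
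$$2\dim Z\le\sum_j\dim(Z\cap V_j)=2M|J|.$$
Hence $Z=\bigoplus_{j\in J}X_j$. This space contains $I_j$ for each $j\in J$, and all cross links are nonzero. So $J$ is empty or contains every user. ∎

### C. Rigidity

A map is *semilinear* if it is additive and twists scalars by a field automorphism $\sigma$ of $\mathbb C$, which need not be continuous.

**Lemma 6.** *Under the hypotheses of Theorem 3, for a generic channel, every semilinear bijection of $E$ that preserves each $V_j$ also preserves each $X_j$.*

*Proof:* Let $F_j(\theta)$ be the $2M\times KM$ matrix that sends $x$ to $(x_j,(\bar Hx)_j)$. Its row space is $V_j$. Let $\mathcal W$ be the Zariski closure of the set of tuples
$$\big(G_jF_j(\theta)R\big)_{j=1}^K,$$
where $\theta$ and the invertible matrices $G_j,R$ vary. This variety is defined over $\mathbb Q$ and is invariant under the $G_j$ and $R$. By generic smoothness and this invariance, its tangent space at $F=(F_j(\theta))_j$, for generic $\theta$, is the image of the differential of the parametrization.

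Let $\mathcal T$ be the set of $2M\times2M$ matrices $\Xi$ for which $(\Xi F_2,0,\dots,0)$ is tangent to $\mathcal W$ at $F$. Let $X$ be the sum of the row spaces of $\Xi F_2$, over all $\Xi\in\mathcal T$.

*The space $X$ is preserved.* A semilinear bijection has the form $v\mapsto\sigma(v)R$. If it preserves each $V_j$, then $G_j\sigma(F_j)R=F_j$ for some invertible $G_j$. The map $(F'_j)\mapsto(G_j\sigma(F_j')R)$ preserves $\mathcal W$ and fixes $F$, so it preserves the tangent space at $F$. It sends $\Xi F_2$, in the first position, to $G_1\sigma(\Xi)G_2^{-1}F_2$. Hence the bijection preserves $X$.

It remains to prove that $X=X_2$. The other users then follow by symmetry.

*Computing $X$.* Let $\Xi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\mathcal T$, and order the rows of $F$ as $\binom{I}{\bar H}$. Tangency means that
$$\begin{pmatrix}\hat\alpha&\hat\beta\\ \hat\gamma&\hat\delta\end{pmatrix}\binom{I}{\bar H}=\binom{I}{\bar H}\dot R+\binom{0}{\dot H}.$$
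Here $\hat\alpha$ is a block diagonal matrix plus $\alpha$ in block $(1,2)$, and likewise for $\hat\beta,\hat\gamma,\hat\delta$. The off-diagonal blocks of $\dot H$ are tangent in the sense of Section V-B. Multiplying on the left by $(-\bar H\ \ I)$ gives
$$\hat\gamma+\hat\delta\bar H-\bar H\hat\alpha-\bar H\hat\beta\bar H=\dot H. \tag{8}$$

Multiply each off-diagonal block $(k,i)$ of (8) by $L_{ki}$ on the left and by $N_{ki}$ on the right. The blocks with $k,i\ge3$ give $\Psi(B,\beta)=0$, where $B$ is the block diagonal part of $\hat\beta$. We have
$$(K-2)(K-3)m^2\ge(K+1)(K-6)m^2\ge(K+1)M^2 .$$
So $\Psi$ is injective by Lemmas 2 and 3, and $\hat\beta=0$.

The blocks $(1,i)$ with $i\ge3$ now give
$$L_{1i}\,\delta\,H_{2i}N_{1i}=0. \tag{9}$$
The row spaces of the $L_{1i}$ and the column spaces of the $H_{2i}N_{1i}$ are independent generic subspaces, of dimensions $m$ and $\min\{m,D_c\}$. We claim that $\delta=0$.

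- Suppose $D_c\ge m$. The matrices of rank $\ell\ge1$ form a cone of dimension $\ell(2M-\ell)$. By (5), each of them imposes codimension at least $(K-2)c(\ell)$ on these subspaces. This is at least $\ell(2M-\ell)$, because $K-2\ge4M/m$ and $(K-2)m^2\ge M^2$. Hence generically (9) has no nonzero solution.
- Suppose $D_c<m$, so that $2m>M$. Specialize the subspaces on two groups of $\nu$ indices. Within each group, let the column spaces span $\mathbb C^M$ and let the row spaces coincide. Choose the two row spaces to span $\mathbb C^M$ together. Then (9) forces $\delta=0$, so it does so generically.

The transposed argument, applied to the blocks $(k,2)$, gives $\alpha=0$. Thus $X\subseteq X_2$.

Conversely, take $\alpha=\beta=\delta=0$ and $\gamma=A_{12}\dot C$ with $\dot C$ arbitrary. This $\Xi$ lies in $\mathcal T$, and the rows of these matrices $\Xi F_2$ span $X_2$. ∎

### D. The lattice contains the interference spaces

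**Lemma 7.** *If the conclusions of Lemmas 5 and 6 hold, then $X_j$ and $I_j$ belong to $\mathcal Z$ for all $j$.*

*Proof:* Call the minimal nonzero members of $\mathcal Z$ *atoms*. Two atoms are *perspective* if they are equal or their sum contains a third atom. In a modular lattice this is an equivalence relation.

If $E=U\oplus U'$ in $\mathcal Z$, the projection of an atom $A$ onto $U$ is $(A+U')\cap U$. It is zero or an atom perspective to $A$. So the sum of one perspectivity class is homogeneous for the decompositions (6), and it equals $E$ by Lemma 5.

Hence $E=A_1\oplus\dots\oplus A_p$ with mutually perspective atoms, and $p\ge\lfloor K/2\rfloor\ge3$. Every member $U$ of $\mathcal Z$ has a complement that is a sum of some of the $A_a$. Projecting the $A_a$ onto $U$ shows that $U$ is a sum of atoms.

*Coordinates.* We recall the classical construction [15]. A third atom in $A_1+A_a$ is the graph of an isomorphism $A_1\to A_a$. We may therefore identify $E$ with $A^p$ so that $[1]_{1a}\in\mathcal Z$ for all $a\neq1$. Here $[\phi]_{ab}$ denotes the space of vectors with $v$ in position $a$, $-\phi v$ in position $b$, and zeros elsewhere. For distinct $a,b,c$,
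$$[\psi\phi]_{ac}=([\phi]_{ab}+[\psi]_{bc})\cap(A_a+A_c),$$
$$[\phi+\psi]_{ab}=\Big(\big(([\phi]_{ab}+A_c)\cap([1]_{ac}+A_b)\big)+[\psi]_{cb}\Big)\cap(A_a+A_b),$$
$$[-1]_{bc}=\Big(\big(([1]_{ab}+A_c)\cap([1]_{ac}+A_b)\big)+A_a\Big)\cap(A_b+A_c).$$
It follows that $\mathbb D=\{\phi\in\operatorname{End}_{\mathbb C}A:[\phi]_{ab}\in\mathcal Z\}$ is a ring that does not depend on $(a,b)$.

The kernel of $\phi\in\mathbb D$ is $[\phi]_{ab}\cap A_a$, which is $0$ or $A_a$. Also $[\phi^{-1}]_{ba}=[\phi]_{ab}$. So $\mathbb D$ is a division ring.

Projecting an atom onto pairs of coordinates shows that it is the image of a column over $\mathbb D$. Conversely, consider a column $(\phi_b)$ over $\mathbb D$ with $\phi_a=1$. Its image is
$$\bigcap_{b\ne a}\Big([-\phi_b]_{ab}+\sum_{c\ne a,b}A_c\Big)\in\mathcal Z .$$
Thus the members of $\mathcal Z$ are exactly the images of the matrices in $M_p(\mathbb D)$. By linear algebra over $\mathbb D$, the projections in (6) are such matrices.

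*Descent.* If $A'\subseteq A$ is a $\mathbb D$-invariant complex subspace, then $(A')^p$ is homogeneous for (6). By Lemma 5, $\mathbb D$ therefore acts irreducibly on $A$. By Burnside's theorem, it spans $\operatorname{End}_{\mathbb C}A$. So its center $\mathbb F$ consists of scalars, and $\mathbb F$ is a countable subfield of $\mathbb C$ because $\mathcal Z$ is countable.

A central simple algebra remains simple under extension of scalars [19]. Hence the natural surjection
$$M_p(\mathbb D)\otimes_{\mathbb F}\mathbb C\to\operatorname{End}_{\mathbb C}E$$
is an isomorphism.

For $\sigma\in\operatorname{Aut}(\mathbb C/\mathbb F)$, the Skolem–Noether theorem shows that $1\otimes\sigma$ is conjugation by a semilinear bijection of $E$. This bijection commutes with $M_p(\mathbb D)$, so it preserves each $V_j$. By Lemma 6, it preserves $X_j$.

Hence the complex subspace $\{T:\operatorname{im}T\subseteq X_j\}$ is invariant under every $1\otimes\sigma$. Take its reduced echelon basis with respect to an $\mathbb F$-basis of $M_p(\mathbb D)$. The entries are fixed by every $\sigma$, so they lie in $\mathbb F$. The subspace is thus spanned by elements of $M_p(\mathbb D)$, and $X_j$ is the sum of their images. So $X_j\in\mathcal Z$, and $I_j=V_j\cap\sum_{i\ne j}X_i\in\mathcal Z$. ∎

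### E. Completing the proof

Condition (1) gives $M<D$, so $\Gamma_{fb}\le KM/2$ by Theorem 1. Suppose that equality holds, and put
$$f(U)=\eta(U)-\tfrac12\dim U .$$
By Lemma 4, $f$ is submodular, $f(0)=0$, $f(E)\ge0$ and $f(V_j)\le0$. For any split,
$$f(U_S)\le f(V_o)+f(V_T)-f(E)\le0,$$
and likewise $f(U_T)\le0$. Subadditivity along (6) now forces $f(E)=0$. It also forces $f(U)=f(U')=0$ whenever $U$ is a summand in a decomposition of $E$ in (6) and $U'$ is the sum of the other summands. In particular, $f(V_j)=0$ for every $j$.

We claim that $f\ge0$. Let $\mu=\inf f$, and let $d$ be the largest dimension in which the infimum equals $\mu$. For some $\epsilon>0$, we have $f\ge\mu+2\epsilon$ in all larger dimensions. If two $d$-dimensional subspaces have $f<\mu+\epsilon$, then their sum has $f<\mu+2\epsilon$, so they coincide. Hence there is a unique $d$-dimensional subspace $Z$ with $f(Z)=\mu$.

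For $U$ and $U'$ as above, the subspace $Z'=(Z\cap U)\oplus\big((Z+U)\cap U'\big)$ has dimension $d$. By submodularity,
$$f(Z')\le f(Z\cap U)+f(Z+U)+f(U')-f(E)\le f(Z)+f(U)=\mu .$$
So $Z'=Z$, and $Z$ is homogeneous for (6). By Lemma 5, $Z$ is $0$ or $E$. Therefore $\mu=0$.

The zero set of a nonnegative submodular function is closed under sums and intersections. So $f$ vanishes on $\mathcal Z$, and Lemma 7 gives $\eta(I_j)=M/2$. Lemma 4 then yields
$$M=\eta(V_j)\le M/2+D_d,$$
which contradicts $2D_d<M$. ∎

## VII. Conclusion

We have given an upper bound on the total DoF with feedback that holds for arbitrary channel matrices. For the symmetric rank-deficient channel, we have shown that it is tight in four regimes, which include every three-user channel. We have also shown that it fails when the direct links are weak, the cross links are singular, and there are many users. Under (1), the transition occurs at $K=M^2/(M-D_c)^2$, up to five values of $K$.

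Three questions remain open:

1. What is the exact DoF in the regime of Theorem 3? We prove only $K(M+2D_d)/4\le\Gamma_{fb}<KM/2$, and our proof does not quantify the gap.
2. Is the bound tight for the five remaining values of $K$?
3. What happens when (1) fails and none of the cases (a)–(c) applies?
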